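\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{exm}[nul]{Example}
\newtheorem{rec}[nul]{Recollection}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tW}{\widetilde{W}}

\title{On the algebraic $K$-theory of double affine Hecke algebras}
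\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the algebraic $K$-theory of a double affine Hecke algebra is the
homotopy colimit of the $K$-theories of its standard affine Hecke subalgebras,
provided that its finite parahoric subalgebras are semisimple. The parameter $q$
is arbitrary. The Grothendieck group is then that of the group algebra of the
double affine Weyl group, and it is generated by modules induced from finite
Hecke algebras. For $GL_n$ it is free on the partitions of $n$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
In this paper, we determine the Grothendieck group of Cherednik's double affine
Hecke algebra, and we give a colimit formula for its higher $K$-theory
(Th.~\ref{thm:main}).

For the rational and trigonometric degenerations of this algebra, the problem is
easy. They are filtered by order, the associated graded rings are regular, and
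Quillen's theorem on filtered rings \cite[\S 6]{Q} applies. The resulting
description of $K_0$ is an ingredient in the Morita classification of Berest,
Etingof and Ginzburg \cite{BEG}. In the double affine Hecke algebra itself, all
the lattice variables are invertible, and the natural filtrations have singular
associated graded rings. In rank one the algebra is an amalgamated product, to
which Waldhausen's theory \cite{Wa} applies. We know of no computation in higher
rank.

There are two reasons to expect that $K_0$ does not depend on the parameters.
Solleveld \cite{So} proved the conjecture of Higson and Plymen that the
topological $K$-theory of the $C^*$-completion of an affine Hecke algebra is
independent of its positive parameters. Bartels and L\"uck \cite{BLp} proved that
the algebraic $K$-theory of the Hecke algebra of a reductive $p$-adic group is
assembled from compact open subgroups. The first proof relies on tempered
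representations and the second on the action on a building. Neither is available
to us.

Let $\HH$ be a double affine Hecke algebra over an algebraically closed field $k$
(Rec.~\ref{rec:daha}). It is a deformation of the group algebra of a virtually
abelian group $\tW$. Each proper subset $I$ of the affine Dynkin diagram
determines an affine Hecke algebra $\HH_I\subset\HH$, and we call the parahoric
subalgebras of the $\HH_I$ the \emph{finite parahoric subalgebras} of $\HH$.

\begin{thm*}
If the finite parahoric subalgebras of $\HH$ are semisimple, then the inclusions
induce an equivalence of spectra
\[
\colim_I K(\HH_I)\simeq K(\HH),
\]
and there is an isomorphism $K_0(\HH)\cong K_0(\CC[\tW])$.
\end{thm*}

\noindent The hypothesis does not involve $q$. Over $\CC$, it holds if the Hecke
parameters are generic, or positive, or all equal to a number that is not a root
of unity.

The proof repairs Quillen's argument in two places. First, we enlarge the
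singular Rees ring to a \emph{Rees category} of finite global dimension
(\S\ref{sec:rees}). Second, we treat the modules that this category has ``at
infinity'' by d\'evissage (\S\ref{sec:dev}). They are filtered by layers, and
each layer is the module category of a skew Laurent extension of some $\HH_I$.
We never have to compute how the layers are glued. It is enough that the whole
picture is defined in families, for then $K(\HH)$ commutes with specialization
of the parameters. Nakayama's lemma reduces the theorem to the case of the group
algebra, where it follows from known cases of the Farrell--Jones conjecture.

Several ingredients are borrowed. The idea of compactifying a Hecke category is
due to Bezrukavnikov \cite{Be}, and Vaintrob \cite{V} applied it to $K_0$ of
$p$-adic groups. Our Rees category is a Hecke analogue of the resolution of a
toric ring by conic modules \cite{SV,FMS}. The complex in
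Pr.~\ref{prp:regular} combines a toric resolution of the diagonal, in the spirit
of \cite{HHL}, with the parahoric resolutions used in \cite{OS}. The bases in
Lm.~\ref{lem:tri} are alcove walk bases \cite{Go}.

We record two consequences.
\begin{enumerate}
\item[---] The group $K_0(\HH)$ is generated by modules induced from finite
parahoric subalgebras. Its rank is the number of conjugacy classes of elements
of finite order in $\tW$ (Cor.~\ref{cor:gen}).
\item[---] For the double affine Hecke algebra of $GL_n$, induction from the
finite Hecke algebra is an isomorphism on $K_0$ (Cor.~\ref{cor:gl}).
\end{enumerate}
Let us also say what is not done here. We prove nothing about $K(\HH)$ when a
finite parahoric subalgebra fails to be semisimple. One of the two lattices in
$\HH$ is arbitrary, but except for $GL_n$ the other is the translation lattice
of the affine Coxeter group. Finally, we obtain a spectral sequence for the
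higher $K$-groups whose $E^2$-page is independent of the parameters, but we do
not compute its differentials.

\section{Preliminaries}
Modules are left modules. If $S$ is a linear category, we write $S(p,p')$ for the
group of morphisms from $p'$ to $p$. An $S$-module is a covariant additive
functor, and $S$ is \emph{noetherian} if its representable modules are. In that
case $G(S)$ denotes the connective $K$-theory spectrum of the finitely generated
modules.

The Theorem of the Heart \cite[Th.~6.1]{Ba} says that a stable $\infty$-category
with a bounded t-structure has the $K$-theory of its heart. So $G(S)$ is also the
$K$-theory of the bounded derived $\infty$-category, and we use that model
whenever we need derived functors. If $S$ has finite global dimension, then
$G(S)\simeq K(S)$.

\begin{rec}\label{rec:loc}
Suppose $S$ noetherian and $J\subset S$ an ideal. Suppose
$F\colon\Mod S\to\prod_\rho\Mod\cB_\rho$ an exact functor with a fully faithful
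right adjoint, where the $\cB_\rho$ are rings. Assume that a finitely generated
module is killed by $F$ if and only if it is killed by a power of $J$. Then $F$
is a Serre quotient functor, and it remains so on noetherian objects
\cite[Ch.~III]{Ga}. In particular the $\cB_\rho$ are noetherian. Quillen's
localization and d\'evissage theorems \cite[\S 5]{Q} give a cofiber sequence
\[
G(S/J)\to G(S)\to\bigoplus_\rho G(\cB_\rho).
\]
\end{rec}

\begin{dfn}
Suppose $B$ a regular noetherian domain of finite Krull dimension. Suppose $S$ a
$B$-linear category that is flat over $B$, such that $S$ and $S_k=S\otimes_Bk$
are noetherian for every homomorphism from $B$ to a field $k$. Then $G(S)$ is a
$K(B)$-module. We say that $S$ \emph{satisfies base change} if derived extension
of scalars gives an equivalence
\[
G(S)\otimes_{K(B)}K(k)\simeq G(S_k)
\]
for all such $k$. We say that $S$ is \emph{admissible} if, in addition, $S$ and
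all the $S_k$ have finite global dimension.
\end{dfn}

Base change passes to direct sums. Moreover, suppose that the data of
Rec.~\ref{rec:loc} are $B$-linear and flat over $B$, and that their formation
commutes with extension of scalars. If two terms of the cofiber sequence satisfy
base change, then so does the third.

\begin{lem}\label{lem:laurent}
A finite product of matrix algebras over $B$ is admissible. If
$S=\bigoplus_{\gamma\in\ZZ^r}S_\gamma$ is a graded $B$-algebra such that $S_0$ is
admissible and each $S_\gamma$ contains a unit, then $S$ is admissible.
\end{lem}
\begin{proof}
The first claim is Morita invariance. For the second, we may assume by induction
that $r=1$, so that $S=S_0[z^{\pm1};\phi]$. This ring and its fibers are
noetherian of finite global dimension. Induction of modules gives
$G(S_0)\simeq G(S_0[z;\phi])$ \cite[\S 6, Th.~7]{Q}, and likewise over each $k$.
Now apply Rec.~\ref{rec:loc} to the ideal $(z)$ of $S_0[z;\phi]$.
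\end{proof}

\begin{rec}\label{rec:FJ}
Suppose $\Gamma$ a finitely generated virtually abelian group. The assembly map
for $K(\CC[\Gamma])$ relative to the family of finite subgroups is an equivalence.
This is the Farrell--Jones conjecture for CAT(0) groups \cite{BL,We}, combined
with the reduction to finite subgroups for regular $\QQ$-algebras \cite{LR}. By
the transitivity principle \cite{LR}, the same holds for every larger family.

In particular, $K(\CC[\Gamma])\otimes_{K(\CC)}H\ZZ$ is the Bredon chain complex
$\mathsf{B}(\Gamma)$ of the classifying space for proper actions, with
coefficients in the complex representation ring. The group $K_0(\CC[\Gamma])$ is
the colimit of the representation rings of the finite subgroups of $\Gamma$. Its
rank is the number of conjugacy classes of elements of finite order \cite{LR}.
\end{rec}

\section{Hecke crossed products}
We will run the same argument twice, once for each lattice in $\HH$. The
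following setting covers both cases.

\begin{ntn}
Let $\Phi$ be a nonempty reduced root system spanning a real vector space $E$,
with Weyl group $W_0$. Let $X$ be a lattice between the root and weight lattices,
and let $W=X\rtimes W_0$. Write $t_\mu$ for translation by $\mu\in X$. An affine
root $b=\alpha^\vee+m$ determines the reflection $y\mapsto y-b(y)\alpha$. These
reflections generate a Coxeter group $W'$, and $W=W'\rtimes\Omega$, where the
finite group $\Omega$ is the stabilizer of the fundamental alcove $C$.

The Bruhat order on $W$ is generated by the relations $rw<w$, where $r$ is a
reflection whose wall separates $C$ from $wC$. Write $W_y$ for the stabilizer of
$y\in E$. If $y\in\overline C$, then $W_y$ is generated by simple reflections and
elements of $\Omega$, and it is a lower set for the Bruhat order.
\end{ntn}

\begin{dfn}\label{dfn:hcp}
Suppose $R$ a commutative ring, and suppose $\cO$ a commutative noetherian
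$R$-algebra on which $W$ acts. A \emph{Hecke crossed product} is an $R$-algebra
$A\supset\cO$ with a basis $(T_w)_{w\in W}$ as a left $\cO$-module, such that
$T_1=1$ and the following conditions hold.
\begin{enumerate}[(\ref{dfn:hcp}.1)]
\item $T_wT_u=T_{wu}$ whenever $\ell(wu)=\ell(w)+\ell(u)$.
\item For each simple reflection $s$, there is $v_s\in R^\times$ with
$(T_s-v_s)(T_s+v_s^{-1})=0$.
\item For $f\in\cO$, we have $T_sf-s(f)T_s\in\cO$ for $s$ simple, and
$T_\omega f=\omega(f)T_\omega$ for $\omega\in\Omega$.
\end{enumerate}
For $y\in\overline C$, we call $A_y=\bigoplus_{w\in W_y}\cO T_w$ a
\emph{parahoric subalgebra}.
\end{dfn}

\begin{lem}\label{lem:tri}
Suppose $w,u\in W$.
\begin{enumerate}[(\ref{lem:tri}.1)]
\item We have $T_w\cO T_u\subset\sum_{w'\le w}\cO T_{w'u}$ and
$T_wT_u\in\sum_{u'\le u}RT_{wu'}$.
\item For $f\in\cO$, we have $T_wf-w(f)T_w\in\sum_{w'<w}\cO T_{w'}$.
\item Both $T_u^{-1}T_{uw}$ and $T_{wu}T_u^{-1}$ lie in
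$T_w+\sum_{w'<w}RT_{w'}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two claims follow by induction along a reduced word. For the third,
note that $T_{us}=T_uT_s^{\pm1}$. Thus $T_u^{-1}T_{uw}$ is obtained from a reduced
expression for $T_w$ by inverting some of the factors $T_s$. Expand this using
$T_s^{-1}\in T_s+R$. The other element is treated symmetrically.
\end{proof}

\noindent Consequently, as $w$ runs through a lower set, the $T_w$ have the same
span as a left and as a right $\cO$-module. For any fixed $u$, either family in
(\ref{lem:tri}.3) is a basis of this span on either side.

\section{The Rees category}\label{sec:rees}
Fix a Hecke crossed product $A$.

\begin{ntn}
Put $N=|\Phi|+1$. Choose a linear form on $E$ that is integral on $X$ and has
absolute value at least $N$ on every root. Let $\Psi$ be its $W_0$-orbit. Then
$W_0$ acts freely on $\Psi$, the set $\Psi$ spans $E^*$, and its sum is zero.

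Let $W$ act on $\widehat E=E\times\RR$ through the first factor. It permutes the
set $\mathcal F$ of functions $(y,\tau)\mapsto\psi(y)+\tau+m$, where
$\psi\in\Psi$ and $m\in\ZZ$. For $p',p\in\widehat E$, define
$d(p',p)\in\ZZ^\Psi$ by
\[
d(p',p)_\psi=\lfloor f(p)\rfloor-\lfloor f(p')\rfloor,
\qquad f(y,\tau)=\psi(y)+\tau+m.
\]
This is independent of $m$. It is $W$-equivariant, and it satisfies
$d(p'',p)=d(p'',p')+d(p',p)$.

Write $p'\le p$ if $d(p',p)\ge0$. The equivalence classes of this preorder, which
we call simply \emph{classes}, are bounded convex sets. Write $p+m$ for the
translate of $p$ by $(0,m)$. There are finitely many classes up to $W$ and
integral translations of this kind.
\end{ntn}

\begin{lem}\label{lem:fold}
Suppose $p,p'\in\overline C\times\RR$ and $wp'\le p$. Let $Z$ be the zero set of
$d(wp',p)$. Suppose $r$ a reflection with affine root $b$ such that $rw<w$.
\begin{enumerate}[(\ref{lem:fold}.1)]
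\item We have $rwp'\le p$, and $d(rwp',p)$ has at most $|Z|$ zeros.
\item If $d(rwp',p)$ has exactly $|Z|>0$ zeros, then $|b(p)|<1/N$ or
$|b(wp')|<1/N$.
\item If the linear part of $r$ preserves $Z$, then $d(rp,p)$ vanishes on $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the sign of $b=\alpha^\vee+m$ so that $b(p)\le0\le b(wp')$. The linear part
of $r$ partitions $\Psi$ into pairs. Represent a pair by $f$ and
$f\circ r=f-\psi(\alpha)b$, with $\psi(\alpha)\ge N$. Then
\[
a=\lfloor f(wp')\rfloor\ \ge\ a'=\lfloor f(rwp')\rfloor,\qquad
c=\lfloor f(p)\rfloor\ \le\ c'=\lfloor f(rp)\rfloor .
\]
On this pair, $d(wp',p)$ has entries $(c-a,c'-a')$, and $d(rwp',p)$ has entries
$(c-a',c'-a)$. The new entries lie between the old ones and have the same sum.
This proves the first claim.

If the pair meets $Z$, then $c=a$. If the new entries still include a zero, then
$a=a'$ or $c=c'$, which proves the second claim. If the pair lies in $Z$, then
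$a\ge a'=c'\ge c=a$, which proves the third.
\end{proof}

\begin{cnstr}
The \emph{Rees category} $\Lambda$ has as objects the points of
$\overline C\times\RR$, and
\[
\Lambda(p,p')=\bigoplus_{wp'\le p}\cO T_w\subset A.
\]
The index set is finite, and it is a lower set by Lm.~\ref{lem:fold}. Composition
is multiplication in $A$, which is well defined by (\ref{lem:tri}.1).

If $wp'$ lies in the class of $p$, then $T_w$ is an isomorphism, by
(\ref{lem:tri}.3). So each object is isomorphic to an object $(y,\tau)$ that is
the barycenter of its class. The endomorphism ring of such an object is $A_y$.
The integer $\sum_\psi\lfloor\psi(y)+\tau\rfloor$ is $W$-invariant, and it
strictly increases along nonzero morphisms between nonisomorphic objects. The
resulting semiorthogonal decomposition of the perfect modules shows that induction
gives an equivalence
\begin{equation}\label{eq:directed}
\bigoplus K(A_y)\simeq K(\Lambda),
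\end{equation}
with one summand for each $W$-orbit of classes.
\end{cnstr}

\begin{prp}\label{prp:noeth}
The category $\Lambda$ is noetherian.
\end{prp}
\begin{proof}
Fix $p'$. Fix a finite set of objects $p$ such that every object is isomorphic to
some $p+m$. Consider the triples $(p,m,w)$ with $wp'\le p+m$. Say that $(p,m,w)$
\emph{divides} $(p,m',t_\mu w)$ if $t_\mu(p+m)\le p+m'$ and
$\ell(t_\mu w)=\ell(t_\mu)+\ell(w)$.

We claim that in every infinite sequence of triples, some term divides a later
one. For a positive root $\alpha$, let $n_\alpha(w)$ be the value of
$\lfloor\alpha^\vee\rfloor$ on $wC$, so that $\ell(w)=\sum|n_\alpha(w)|$. By
Dickson's lemma, there is a subsequence on which $p$, the linear part of $w$, and
the signs of the $n_\alpha(w)$ are constant, while all the $|n_\alpha(w)|$ and all
the entries of $d(wp',p+m)$ are nondecreasing. In this subsequence each term
divides the next.

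Order $W$ by length, and break ties by a total order invariant under left
multiplication by $X$. Let $M$ be a submodule of $\Lambda(-,p')$. Consider the
elements $f\in\cO$ such that $M(p+m)$ contains an element of the form $T_wf$ plus
smaller terms. By (\ref{lem:tri}.2), they form an ideal. Multiplying by
$T_{t_\mu}$ shows that this ideal increases along divisibility. Two nested
submodules with the same ideals are equal. Since $\cO$ is noetherian, the claim
above now gives the ascending chain condition, as in Hilbert's basis theorem.
\end{proof}

\begin{prp}\label{prp:regular}
If every $A_y$ has finite global dimension, then so does $\Lambda$.
\end{prp}
\begin{proof}
Cut $\widehat E$ into open cells by the zero sets of the functions in
$\mathcal F$ and of the affine roots. We identify a cell with its barycenter. A
\emph{chain} is a sequence $c=(\kappa_0,\dots,\kappa_i)$ of cells, each a proper
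face of the preceding one. Then $i\le\dim E+1$, and
$\kappa_0\le\dots\le\kappa_i$. If $c$ lies in $\overline C\times\RR$, its
stabilizer is of the form $W_y$, and we write $A_c=A_y$. Let $A'_c\subset A_c$ be
the part spanned by $W_y\cap W'$.

For a $\Lambda$-module $M$, put
\[
P_i(M)=\Bigl(\bigoplus_{c\subset\overline C\times\RR}
\Lambda(-,\kappa_i)\otimes_{A'_c}M(\kappa_0)\Bigr)_\Omega ,
\]
where $\omega$ acts by $a\otimes x\mapsto aT_\omega^{-1}\otimes T_\omega x$.
Omitting a cell defines face maps, by means of the morphisms
$1\in\Lambda(\kappa_{l+1},\kappa_l)$. So we have a complex $P_*(M)$, augmented
over $M$.

The module $P_i(M)$ is the sum, over $\Omega$-orbits of chains, of the modules
$\Lambda(-,\kappa_i)\otimes_{A_c}M(\kappa_0)$. Each $\Lambda(p,\kappa_i)$ is a free
right $A_c$-module, with basis the $T_u$ for any choice of representatives $u$ of
the cosets $uW_y$ with $u\kappa_i\le p$. Hence $P_i$ is an exact functor that
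preserves sums, and the projective dimension of $P_i(M)$ is bounded by the largest
global dimension of a parahoric subalgebra. It remains to see that $P_*(M)$
resolves $M$. It is enough to check this for $M=\Lambda(-,p')$.

By (\ref{lem:tri}.3), the right $\cO$-module $P_i(M)(p)$ has a basis consisting of
the elements
\[
T_u\otimes T_u^{-1}T_g .
\]
They are indexed by the pairs consisting of an element $g\in W$ and a chain $uc$
in $\widehat E$ such that $gp'\le u\kappa_0$ and $u\kappa_i\le p$. The element does
not depend on the choice of $u$ in its coset, because $T_{us}=T_uT_s^{\pm1}$ and
$T_{u\omega}=T_uT_\omega$. So the face maps carry basis elements to basis elements
with the same $g$, and the augmentation carries them to $T_g$.

Thus $P_*(M)(p)$ is the sum over $g$ of the chain complexes of the posets of cells
contained in
\[
U_g=\{x\in\widehat E : gp'\le x\le p\}.
\]
The nerve of this poset is a deformation retract of $U_g$. Finally, $U_g$ is
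convex, and it is nonempty exactly when $gp'\le p$. So the homology is
$\bigoplus_{gp'\le p}T_g\cO=M(p)$, in degree zero.
\end{proof}

\section{D\'evissage at infinity}\label{sec:dev}

\begin{ntn}
For $0\le j\le|\Psi|$, let $J_j(p,p')\subset\Lambda(p,p')$ be spanned by the $T_w$
such that $d(wp',p)$ has fewer than $j$ zeros. By Lm.~\ref{lem:fold}, these $w$
form a lower set. By (\ref{lem:tri}.1) and the additivity of $d$, we obtain a
chain of ideals
\[
0=J_0\subset J_1\subset\dots\subset J_{|\Psi|}.
\]
The category $\Lambda/J_{|\Psi|}$ is equivalent to a direct sum of parahoric
subalgebras.

We will use the following observation. Suppose that a sum of $c$ nonnegative
integer vectors has at least $j$ zeros, and that each summand has at most $j$.
Then all the summands have the same zero set, and the other entries of the sum are
at least $c$. Therefore:
\begin{equation}\label{eq:power}
\parbox{0.82\textwidth}{modulo $J_j$, the ideal $J_{j+1}^c$ is contained in the
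span of those $T_w$ for which $d(wp',p)$ has exactly $j$ zeros and all its other
entries are at least $c$.}
\end{equation}
\end{ntn}

\begin{lem}\label{lem:open}
The hypotheses of Rec.~\ref{rec:loc} hold for $J_1\subset\Lambda$ and the functor
\[
F\colon\Mod\Lambda\to\Mod A,\qquad F(M)=\colim_m M(p+m),
\]
where the transition maps are the morphisms $1\in\Lambda(p+m+1,p+m)$.
\end{lem}
\begin{proof}
The colimit is independent of $p$ by cofinality. It is an $A$-module because
$\bigcup_m\Lambda(p+m,p')=A$. The right adjoint sends an $A$-module to the
corresponding constant functor, and the counit is an isomorphism.

The transition maps lie in $J_1$, so $F$ kills every module that is killed by a
power of $J_1$. Conversely, suppose that $F(M)=0$ and $x\in M(p')$. Then $x$ dies
in some $M(p'+c)$. By \eqref{eq:power}, every morphism in $J_1^c$ with source $p'$
factors through $p'+c$, so it kills $x$. Apply this to a finite set of generators.
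\end{proof}

Now fix $0<j<|\Psi|$, and write $S=\Lambda/J_j$.

\begin{dfn}
For nonzero $\mu\in X$, put $\|\mu\|=\max_\psi\psi(\mu)$, and let
$Z(\mu)\subset\Psi$ be the set on which the maximum is attained. We call such a
set a \emph{face}. It is a single orbit of the stabilizer $W_\mu\subset W_0$ of
$\mu$, and $W_\mu$ is the whole stabilizer of $Z(\mu)$. The vector
$\hat\mu=(-\mu,\|\mu\|)$ has the property that
$d(p,p+\hat\mu)_\psi=\|\mu\|-\psi(\mu)$. This is zero on $Z(\mu)$ and positive
elsewhere.

A \emph{ray} consists of a face $Z$ and an equivalence class of points of
$\widehat E$ for the relation ``$d(p',p)$ vanishes on $Z$.'' The group $W$ acts
on the set of rays.
\end{dfn}

\begin{lem}\label{lem:good}
Suppose given a ray with face $Z=Z(\mu)$ and stabilizer $\Gamma\subset W$. Let
$E^\mu$ be the fixed space of $W_\mu$. Then the ray contains a point $p=(y,\tau)$
with the following properties.
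\begin{enumerate}[(\ref{lem:good}.1)]
\item We have $|b(y)|\ge1/N$ for every affine root $b$ that is not constant in the
direction $\mu$.
\item The rule $\gamma\mapsto\gamma y-y$ is a homomorphism $\Gamma\to E^\mu$ with
kernel $W_y$. In particular, $\Gamma/W_y$ is free abelian of finite rank.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V\subset\widehat E$ be the common kernel of the forms $\psi(y)+\tau$ with
$\psi\in Z$. The differences of elements of $Z$ span the same space as the coroots
that vanish on $\mu$. So $V$ projects isomorphically onto $E^\mu$.

The ray is invariant under $V$, and its image in $\widehat E/V$ is bounded and
convex. Choose $p$ over the barycenter of this image. Then $\gamma y-y\in E^\mu$
for all $\gamma\in\Gamma$. The linear part of $\gamma$ lies in $W_\mu$, so this
rule is a homomorphism. Its image is discrete.

We are still free to move $p$ along $\hat\mu\in V$. On the segment from $p$ to
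$p+\hat\mu$, each positive root rules out a set of relative measure at most $2/N$
for the first condition. These sets do not cover almost all of the segment, since
$N>|\Phi|$. So we can arrange the first condition, and also that $W_y$ fixes the
whole line $y+\RR\mu$. Then $W_y$ preserves $Z$ and fixes $p$, so that
$W_y\subset\Gamma$.
\end{proof}

\begin{ntn}
From each $W$-orbit of rays with $|Z|=j$, choose one ray $\rho$, together with
$\mu$ and $p=(y,\tau)$ as in Lm.~\ref{lem:good}, in such a way that
$y\in\overline C$. Put
\[
p_n=p+n\|\mu\|=t_{n\mu}(p+n\hat\mu),\qquad
\theta=T_{t_\mu}\in\Lambda(p_{n+1},p_n).
\]
Note that $\theta^n=T_{t_{n\mu}}$, and that $t_\mu$ commutes with $\Gamma$.

Call $w\in t_{(m-n)\mu}\Gamma$ \emph{straight from $n$ to $m$} if $d(wp_n,p_m)$,
which vanishes on $Z$, is positive off $Z$. For any $\gamma\in\Gamma$, all the
elements of $t_{(m-n)\mu}\gamma W_y$ are straight once $m-n$ is large.
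\end{ntn}

The next lemma says that, modulo $J_j$, straight elements multiply as they would
in a crossed product.

\begin{lem}\label{lem:straight}
Suppose $w$ straight from $n$ to $m$, and suppose $w'\le w$. If $d(w'p_n,p_m)$ has
at least $j$ zeros, then $w'\in W_yw$.
\end{lem}
\begin{proof}
By (\ref{lem:fold}.1), the number of zeros is $j$ all along a chain of reflections
from $w$ down to $w'$. Since $W_yw$ consists of straight elements, it is enough to
treat the case $w'=rw$. Let $b=\alpha^\vee+m'$ be the affine root of $r$.

The linear part of $w$ fixes $\mu$, so both $y$ and $wy$ satisfy
(\ref{lem:good}.1). By (\ref{lem:fold}.2), the function $b$ is therefore constant
in the direction $\mu$. So the linear part of $r$ preserves $Z$. By
(\ref{lem:fold}.3), $r$ stabilizes the ray through $p_m$ with face $Z$, which is
$t_{m\mu}\rho$. Thus $r\in\Gamma$, and $ry-y\in E^\mu\cap\RR\alpha=0$.
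\end{proof}

\begin{cnstr}\label{cnstr:B}
For $\gamma\in\Gamma/W_y$ and $m-n$ large, let $D^\gamma_{m,n}\subset S(p_m,p_n)$
be spanned by the $T_w$ with $w\in t_{(m-n)\mu}\gamma$. By Lm.~\ref{lem:tri} and
Lm.~\ref{lem:straight}, the left and right spans agree, and
\[
D^\gamma_{l,m}D^{\gamma'}_{m,n}\subset D^{\gamma\gamma'}_{l,n}.
\]
Moreover, left multiplication by a basis element $T_w\in D^\gamma_{l,m}$ is a
bijection $D^{\gamma'}_{m,n}\to D^{\gamma\gamma'}_{l,n}$. Indeed, it carries the
right $\cO$-basis $(T_w^{-1}T_{wu})_u$ to the basis $(T_{wu})_u$. Symmetrically,
right multiplication by a basis element is a bijection.

In particular, the group $\cB^\gamma=\colim_mD^\gamma_{m,n}$ is independent of
$n$, where all transition maps are given by $\theta$. Thus
\[
\cB_\rho=\bigoplus_{\gamma\in\Gamma/W_y}\cB^\gamma
\]
is a graded ring of endomorphisms of the ind-object $p_0\to p_1\to\cdots$ of $S$.
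So we have an exact functor
\[
F_\rho\colon\Mod S\to\Mod\cB_\rho,\qquad F_\rho(M)=\colim_nM(p_n).
\]

Each $\cB^\gamma$ contains a unit, because right multiplication by the class of a
basis element is bijective on $\cB_\rho$. The argument with bases also shows that
$a\mapsto\theta a$ and $a\mapsto a\theta$ are bijections $A_y\to D^1_{n+1,n}$.
Hence $\theta a=\phi(a)\theta$ for an automorphism $\phi$ of $A_y$, and
$a\mapsto(\phi^n(a))_n$ is a ring isomorphism $A_y\cong\cB^1$.
\end{cnstr}

\begin{prp}\label{prp:layer}
The hypotheses of Rec.~\ref{rec:loc} hold for $J_{j+1}/J_j\subset S$ and the
functor $F=(F_\rho)_\rho$.
\end{prp}
\begin{proof}
Put $L_\rho(x)=\colim_mS(p_m,x)$. The right adjoint of $F$ carries $(M_\rho)_\rho$
to the module
\[
x\mapsto\prod_\rho\Hom_{\cB_\rho}(L_\rho(x),M_\rho).
\]
Let $\rho'$ be one of the chosen rays, with data $Z',\mu',p'_n,\theta'$. We claim
that the map $L_\rho(p'_{n+1})\to L_\rho(p'_n)$ induced by $\theta'$ is zero if
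$\rho\ne\rho'$, and that its image is $\cB_\rho$ if $\rho=\rho'$.

An element of the image is represented by a sum of products $\theta fT_g\theta'$
with $f\in\cO$. By (\ref{lem:tri}.1), such a product is a combination of elements
$T_{wgu}$ with $w\le t_\mu$ and $u\le t_{\mu'}$. If such an element is nonzero in
$S$, then $w$ and $u$ are straight, by Lm.~\ref{lem:straight}. The vector $d$ of
$wgu$ is a sum of three nonnegative vectors, and the two outer ones have exactly
$j$ zeros. So its zero set is $Z$, and the linear part of $wgu$ carries $Z'$ to
$Z$. Hence $wgu$ carries a $W$-translate of $\rho'$ to a $W$-translate of $\rho$.
This forces $\rho=\rho'$, and then $wgu$ is straight. Since $\theta$ acts
bijectively on $\cB_\rho$, the claim follows.

The claim shows that $F_{\rho'}$ carries the module displayed above to
$M_{\rho'}$. So the counit is an isomorphism, and the right adjoint is fully
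faithful.

Since $\theta\in J_{j+1}$, the functor $F$ kills every module that is killed by a
power of $J_{j+1}$. Conversely, suppose $M$ finitely generated with $F(M)=0$, and
let $x\in M(p')$ be one of finitely many generators. By \eqref{eq:power}, it is
enough to find $c$ with the following property: $T_wx=0$ whenever $d(wp',p'')$ has
exactly $j$ zeros and all its other entries are at least $c$. Write the zero set
as $wZ'$. There are finitely many subsets $Z'\subset\Psi$, and we treat them one
at a time.

Suppose first that $Z'$ is not a face. Then there is no vector on which the forms
$\psi(y)+\tau$ vanish for $\psi\in Z'$ and are positive for $\psi\notin Z'$. By
Farkas' lemma, a nontrivial nonnegative combination of the forms with
$\psi\notin Z'$ is a linear combination of those with $\psi\in Z'$. The entries of
$d$ differ from the values of the forms by less than $1$. So for large $c$ there
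is no such $w$.

Suppose now that $Z'$ is a face. The ray through $p'$ with face $Z'$ is a
translate of a chosen ray $\rho$. So there are $h\in W$ and $n$ such that $hZ'=Z$
and $d(hp',p_n)$ is zero on $Z$ and positive elsewhere. Since $F_\rho(M)=0$, we
have $\theta^lT_hx=0$ for some $l>0$. Put $g=t_{l\mu}h$. By (\ref{lem:tri}.3) and
Lm.~\ref{lem:straight}, the element $T_gT_h^{-1}$ lies in
$D^1_{n+l,n}=A_y\theta^l$. Hence $T_gx=0$.

Let $c$ be the largest entry of $d(gp',p_{n+l})$. For $w$ as above, the additivity
of $d$ gives $wg^{-1}p_{n+l}\le p''$. So $T_wT_g^{-1}\in\Lambda(p'',p_{n+l})$ by
(\ref{lem:tri}.3), and $T_wx=(T_wT_g^{-1})T_gx=0$.
\end{proof}

\begin{thm}\label{thm:bc}
Suppose $B$ a regular noetherian domain of finite Krull dimension. Suppose $A$ a
Hecke crossed product over $R=B$, with $\cO$ flat and finitely generated as a
$B$-algebra. If every parahoric subalgebra $A_y$ is admissible, then $A$ is
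admissible.
\end{thm}
\begin{proof}
The categories $\Lambda/J_j$ and the rings $\cB_\rho$ have $\cO$-bases, so they
are flat over $B$. They, and the functors between them, are given by formulas that
commute with extension of scalars. Everything proved above applies both over $B$
and over any field $k$ receiving a map from $B$.

By Pr.~\ref{prp:noeth}, Pr.~\ref{prp:regular} and \eqref{eq:directed}, the
category $\Lambda$ is admissible. The category $\Lambda/J_{|\Psi|}$ satisfies base
change, being a sum of parahoric subalgebras. Each $\cB_\rho$ is admissible, by
Cnstr.~\ref{cnstr:B} and Lm.~\ref{lem:laurent}. By Pr.~\ref{prp:layer}, we have
cofiber sequences
\[
G(\Lambda/J_{j+1})\to G(\L/J_j)\to\bigoplus_\rho G(\cB_\rho)
\qquad(0<j<|\Psi|),
\]
where we abbreviate $\L=\Lambda$. Descending induction on $j$ shows that
$\Lambda/J_1$ satisfies base change. Lm.~\ref{lem:open} then shows that $A$ is
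noetherian and satisfies base change.

Finally, the functor of Lm.~\ref{lem:open} is exact and essentially surjective,
and it carries representable modules to $A$. So $A$ and its fibers have finite
global dimension.
\end{proof}

\section{Double affine Hecke algebras}

\begin{rec}\label{rec:daha}
Let $(L,\Delta,L^\vee,\Delta^\vee)$ be a root datum whose root system $\Delta$ is
reduced and irreducible, with simple roots $\alpha_1,\dots,\alpha_n$. Let
$\vartheta$ be a dominant root, so either the highest root or the highest short
root. Put $\alpha_0=\delta-\vartheta\in L\oplus\ZZ\delta$ and
$\alpha_0^\vee=-\vartheta^\vee$. The reflections
$s_i(\lambda)=\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i$ of
$L\oplus\ZZ\delta$, for $0\le i\le n$, generate an irreducible affine Weyl group
$W$. The \emph{double affine Weyl group} is $\tW=L\rtimes W$.

Let $q,v_i,v'_i$ be units of a commutative noetherian ring $R$. We require that
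$(v_i,v_i')=(v_j,v_j')$ when $s_is_j$ has odd order, and that $v_i'=v_i$ unless
$\alpha_i^\vee\in2L^\vee$. The group $W$ acts on $\cO=R[L]$, where we set
$e^\delta=q$. The \emph{double affine Hecke algebra} $\HH$ is generated by $\cO$
and $T_0,\dots,T_n$, subject to the braid relations, the relations
$(T_i-v_i)(T_i+v_i^{-1})=0$, and
\[
fT_i-T_is_i(f)=
\bigl((v_i-v_i^{-1})+(v'_i-v_i'^{-1})e^{-\alpha_i}\bigr)
\frac{f-s_i(f)}{1-e^{-2\alpha_i}}\qquad(f\in\cO).
\]
This includes Sahi's algebra of type $C^\vee C_n$. The $T_w$ with $w\in W$ form an
$\cO$-basis of $\HH$ \cite{Ch,Ma,Sa}. Thus $\HH$ is a Hecke crossed product with
$\Omega=1$. Its parahoric subalgebras are the
\[
\HH_I=\bigoplus_{w\in W_I}\cO T_w,\qquad I\subsetneq\{0,\dots,n\}.
\]
When all the parameters are $1$, we have $\HH=R[\tW]$ and
$\HH_I=R[L\rtimes W_I]$.
\end{rec}

\begin{nul}\label{nul:inner}
For each $I$, choose $x\in L^\vee\otimes\QQ$ on which the affine roots $\alpha_i$
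with $i\in I$ vanish; here $\delta$ is the constant function $1$. Let $m$ be a
common denominator of the points $x$, and assume that an $m$-th root of $q$ is
given in $R$. Replacing $e^\lambda$ by $q^{-\langle\lambda,x\rangle}e^\lambda$
makes the action of $W_I$ on $\cO$ linear. The relations above then become
Bernstein's presentation of the affine Hecke algebra of the root datum
$(L,\Delta_I)$. Here $\Delta_I$ is the root system whose simple roots are the
gradients of the $\alpha_i$ with $i\in I$.

Put $L_I=L\cap\QQ\Delta_I$. Then $\HH_I$ is graded by the lattice $L/L_I$, with a
unit in every degree. Its part $H_I$ of degree zero is the affine Hecke algebra of
$(L_I,\Delta_I)$. We have $H_\varnothing=R$. For $I\ne\varnothing$, the
Iwahori--Matsumoto presentation \cite[\S 3]{Lu} exhibits $H_I$ as a Hecke crossed
product for the group $L_I\rtimes W_I$, with coefficient ring $R$.
\end{nul}

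\begin{dfn}
The \emph{finite parahoric subalgebras} of $\HH$ are the parahoric subalgebras of
the algebras $H_I$.
\end{dfn}

\noindent There are finitely many of them. Each is the crossed product of the
Hecke algebra of a finite Weyl group with a finite group of diagram automorphisms,
and its structure constants do not involve $q$.

\begin{exm}
Let $R=\CC$. If all the $v_i$ and $v_i'$ are positive real numbers, then the finite
parahoric subalgebras are finite-dimensional $C^*$-algebras, and so they are
semisimple. They are also semisimple if all the $v_i$ and $v_i'$ equal one number
that is not a root of unity, by \cite{GU} and Maschke's argument.
\end{exm}

\begin{thm}\label{thm:main}
Suppose $\HH$ a double affine Hecke algebra over an algebraically closed field $k$
whose finite parahoric subalgebras are semisimple. Then $\HH$ is noetherian of
finite global dimension, and the following hold.
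\begin{enumerate}[(\ref{thm:main}.1)]
\item The inclusions induce an equivalence
$\colim_{I\subsetneq\{0,\dots,n\}}K(\HH_I)\simeq K(\HH)$.
\item There is an isomorphism $K_0(\HH)\cong K_0(\CC[\tW])$.
\item There is a first quadrant spectral sequence
\[
E^2_{ij}=H_i\bigl(\mathsf{B}(\tW)\otimes K_j(k)\bigr)\Longrightarrow K_{i+j}(\HH).
\]
\end{enumerate}
\end{thm}
\begin{proof}
We first join the given parameters to the trivial ones. Let $R_0$ be the ring of
Laurent polynomials over $\ZZ$ in $q^{1/m}$ and the independent parameters among
the $v_i,v_i'$. The given parameters define a map $R_0\to k$. Sending every
variable to $1$ defines a map $R_0\to\CC$. Let $B_0$ be the semilocalization of
$R_0$ at the kernels of these two maps.

Over $B_0$, each finite parahoric subalgebra is separable, since its closed fibers
are. So it is \'etale locally a product of matrix algebras, of a fixed type. The
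scheme of isomorphisms with this product is a torsor under a smooth affine group
scheme with finite \'etale group of components. Let $\Spec B$ be a connected
component of the fiber product of these torsors. It is smooth and surjective over
$\Spec B_0$. Thus $B$ is a regular noetherian domain of finite Krull dimension,
and our two maps extend to maps $B\to k$ and $B\to\CC$.

Let $\HH_B$ be the double affine Hecke algebra over $B$. Its finite parahoric
subalgebras are products of matrix algebras, and so they are admissible. By
Th.~\ref{thm:bc}, each $H_{I,B}$ is admissible. By \ref{nul:inner} and
Lm.~\ref{lem:laurent}, each $\HH_{I,B}$ is admissible. By Th.~\ref{thm:bc} again,
$\HH_B$ is admissible. In particular $\HH$ is noetherian of finite global
dimension. Writing $M=K(\HH_B)$, we have
\begin{equation}\label{eq:fibers}
M\otimes_{K(B)}K(k)\simeq K(\HH),\qquad
M\otimes_{K(B)}K(\CC)\simeq K(\CC[\tW]).
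\end{equation}

Let $Q$ be the cofiber of $\colim_IK(\HH_{I,B})\to M$. It is a connective
$K(B)$-module. By base change, $Q\otimes_{K(B)}K(\CC)$ is the cofiber of
\[
\colim_IK(\CC[L\rtimes W_I])\to K(\CC[\tW]).
\]
This is the assembly map for the family of subgroups of $\tW$ with finite image in
$W$. Indeed, the Euclidean space on which $W$ acts is a classifying space for this
family, and its quotient is the closed alcove. So $Q\otimes_{K(B)}K(\CC)=0$, by
Rec.~\ref{rec:FJ}.

If $Q$ were nonzero, its lowest nonzero homotopy group $\pi$ would therefore
satisfy $\pi\otimes_{K_0(B)}\ZZ=0$. This is impossible, because the kernel of the
rank map $K_0(B)\to\ZZ$ is nilpotent. Hence $Q=0$, and base change to $k$ proves
the first assertion.

Taking $\pi_0$ in \eqref{eq:fibers} gives
\begin{equation}\label{eq:K0}
K_0(\HH)\cong K_0(\HH_B)\otimes_{K_0(B)}\ZZ\cong K_0(\CC[\tW]),
\end{equation}
which is the second assertion. For the third, filter $K(k)$ by its Postnikov
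tower. The ring $K(B)$ acts on the layers through the rank map $K(B)\to H\ZZ$. By
\eqref{eq:fibers} and Rec.~\ref{rec:FJ}, we have
$M\otimes_{K(B)}H\ZZ\simeq\mathsf{B}(\tW)$. This identifies the $E^2$-page.
\end{proof}

\section{Application: Projective modules}

\begin{cor}\label{cor:gen}
Under the hypothesis of Th.~\ref{thm:main}, the group $K_0(\HH)$ is generated by
the classes of the modules $\HH\otimes_PV$, where $P$ is a finite parahoric
subalgebra and $V$ is a simple $P$-module. Its rank is the number of conjugacy
classes of elements of finite order in $\tW$.
\end{cor}
\begin{proof}
Induction from $P$ is defined over $B$, so it is compatible with \eqref{eq:K0}. It
is thus enough to treat $\CC[\tW]$. A finite subgroup of $\tW$ is conjugate into
some $L\rtimes W_I$. There it lies in $L_I\rtimes W_I$, and after a further
conjugation it fixes a point of the closed alcove of that group. Now apply
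Rec.~\ref{rec:FJ}.
\end{proof}

\begin{exm}
For the algebra of type $C^\vee C_1$, we have $\tW=\ZZ^2\rtimes\{\pm1\}$. The
hypothesis says that none of $v_0,v_0',v_1,v_1'$ is a square root of $-1$. There
are four conjugacy classes of subgroups of order two, and $K_0(\HH)\cong\ZZ^5$.
\end{exm}

\section{Application: The general linear group}
Let $n\ge2$, let $L=\ZZ^n$ with the root system of $GL_n$, and take all the $v_i$
and $v_i'$ equal to $v$. Then $\HH$ has an automorphism $\phi$ given by
\[
T_i\mapsto T_{i+1}\ \ (i\in\ZZ/n),\qquad
e^{\epsilon_i}\mapsto e^{\epsilon_{i+1}}\ \ (i<n),\qquad
e^{\epsilon_n}\mapsto q^{-1}e^{\epsilon_1}.
\]
The double affine Hecke algebra of $GL_n$ is the skew Laurent extension
$\HH_n=\HH[\pi^{\pm1};\phi]$. It contains the Hecke algebra $H(S_n)$ of the
symmetric group. Put $t=v^2$.

\begin{cor}\label{cor:gl}
Suppose $k$ algebraically closed, $q\in k^\times$, and $1+t+\dots+t^{l-1}\ne0$ for
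$2\le l\le n$. Then induction gives an isomorphism
\[
K_0(H(S_n))\cong K_0(\HH_n).
\]
In particular, $K_0(\HH_n)$ is free abelian, with a basis indexed by the partitions
of $n$.
\end{cor}
\begin{proof}
The finite parahoric subalgebras are Hecke algebras of Young subgroups. They are
split semisimple under the hypothesis \cite{GU}. Construct $B$ as in the proof of
Th.~\ref{thm:main}, starting from the variables $q^{1/m}$ and $v$. By
Lm.~\ref{lem:laurent}, the algebra $\HH_{n,B}$ is admissible. As in \eqref{eq:K0},
the map in question is then identified with
\[
K_0(\CC[S_n])\to K_0(\CC[\ZZ^{2n}\rtimes S_n]).
\]
This map is split injective, by projection to $S_n$. The first cohomology of a
finite group with coefficients in a permutation lattice vanishes, so every finite
subgroup of $\ZZ^{2n}\rtimes S_n$ is conjugate into $S_n$. The map is therefore
surjective, by Rec.~\ref{rec:FJ}.
\end{proof}

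\end{document}
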